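\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\QM}{{\mathbb Q}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\sS}{{\mathsf S}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Gap labelling fails for interacting fermions]{Gap labelling fails for interacting fermions in three dimensions}
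\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Galilean invariant, number conserving Hamiltonian of finite interaction range for fermions on layered Delone sets in $\RM^3$. It has a pure gapped ground state that depends continuously on the pattern. The gap survives all small number conserving perturbations, and these leave the density unchanged. On the Fibonacci quasicrystal, where the $K$-theoretic gap labels belong to $\QM(\sqrt5)$, this density is transcendental. On patterns whose $K$-theoretic gap labels are all rational, it takes every value in an interval. Hence the gap labelling theorem does not extend to interacting fermions, even with rational or algebraic coefficients.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\scriptsize \tableofcontents}

\section{Introduction and Main Statements}

A gas of spinless fermions on a Delone set $\Ll\subset\RM^d$ is described by the algebra ${\rm CAR}(\Ll)$ and by a Hamiltonian $H$, which is a formal sum of gauge invariant local terms. A state $\omega$ is a \emph{ground state with gap $\gamma>0$} if
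\begin{equation}\label{Eq:Gap}
\omega\big(A^*[H,A]\big)\ \geq\ \gamma\big(\omega(A^*A)-|\omega(A)|^2\big)
\end{equation}
for all local $A$. Equivalently, its GNS Hamiltonian has a simple lowest eigenvalue, separated by at least $\gamma$ from the rest of the spectrum. If \eqref{Eq:Gap} holds with $\gamma=0$, we simply speak of a ground state. This work is about the densities that gapped ground states can have when $H$ is Galilean invariant.

Without interactions, the answer is Bellissard's gap labelling theorem \cite{Bel,Kel}. The Fermi projection belongs to the groupoid algebra $C^*_r(\Gg_1)$ of the pattern, so the density lies in the range of the trace on $K_0(C^*_r(\Gg_1))$. Mesland and Prodan \cite{MP} initiated a program to bring such $K$-theoretic tools to interacting fermions. They constructed the groupoids $\Gg_N$ governing the $N$-fermion sectors and left the thermodynamic limit open \cite[Sec.~8.2]{MP}.

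In that limit, the available results suggest that the one-fermion labels survive. For periodic systems there are the filling constraints of Lieb--Schultz--Mattis type, in which degenerate ground states only introduce denominators \cite{Osh,BBDF}. Else, Huang, Prem and Gromov \cite{EHPG} proposed filling constraints for quasicrystals on the basis of effective field theory. Liu, Ma and Sun \cite{LMS} recently proved gap labelling for interacting chains: if a state satisfies \eqref{Eq:Gap} and depends continuously on the pattern, its density is an integer combination of patch frequencies. They raise the question of higher dimensions. There one must allow for topological order, so the natural conjecture is that the density is a \emph{rational} combination of one-fermion labels. We show that this is false for $d=3$.

Our patterns are stacks of square layers. Let $\Sigma=\{0,1\}^\ZM$, with the shift $\sigma$. For $s\in\Sigma$, put $z_0=0$, $z_{j+1}-z_j=1+s_j$, and
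\begin{equation*}
\Ll_s=\big\{(v_1+\tfrac{i}{56},\,v_2,\,z_j):\ v\in\ZM^2,\ j\in\ZM,\ i=0,\ldots,27\big\}.
\end{equation*}
We call the cluster of $28$ points indexed by $x=(v,j)\in\ZM^3$ a \emph{site}, and $j$ its \emph{level}. This indexing identifies all ${\rm CAR}(\Ll_s)$ with one algebra $\Aa$, on which $\ZM^3$ acts by translations $\mathfrak t_x$. We write $\Aa(\Lambda)$ for the algebra of a set of sites and $N_\Lambda$ for its number operator. The cube of sites within sup-distance $r$ of $x$ is $\Lambda_r(x)$, and $\Lambda_r=\Lambda_r(0)$.

Let $\Ii$ be the Banach space of continuous maps $h$ from $\Sigma$ to the self-adjoint gauge invariant elements of $\Aa$ with
\begin{equation*}
\|h\|_\Ii=\sup_{s}\Big(\|h(s)\|+\sup_{r\geq0}e^{r}\dist\big(h(s),\Aa(\Lambda_r)\big)\Big)<\infty .
\end{equation*}
Each $h\in\Ii$ defines Galilean invariant Hamiltonians
\begin{equation*}
H_s=\sum_{x\in\ZM^3}h_x,\qquad h_x=\mathfrak t_x\big(h(\sigma^js)\big).
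\end{equation*}
We say that $h$ has finite range if it takes values in some $\Aa(\Lambda_r)$. Up to additive constants, these are the Hamiltonians of \cite[Sec.~5.4]{MP}, evaluated on the patterns $\Ll_s$.

\begin{theorem}\label{Th:1}
There is a non-empty open set $\Uu\subset\Ii$, containing elements of finite range, such that each $h\in\Uu$ admits states $\omega_s$, $s\in\Sigma$, with the following properties.
\begin{enumerate}
\item[{\rm (i)}] $\omega_s$ is a pure, gauge invariant ground state of $H_s$ with gap $1/800$. It is weak$^*$ continuous in $s$ and covariant, $\omega_s\circ\mathfrak t_{(v,j)}=\omega_{\sigma^js}$.
\item[{\rm (ii)}] For every ground state $\varphi$ of $H_s$ and every local $A$,
$$
\sum_{x\in\Lambda_L}\big|\varphi(\mathfrak t_xA)-\omega_s(\mathfrak t_xA)\big|=o(L^3).
$$
\item[{\rm (iii)}] The number of fermions in a cube is
$$
\omega_s(N_{\Lambda_L})=\sum_{(v,j)\in\Lambda_L}\Big(14+2\sum_{k\geq1}10^{-k}s_js_{j+k}\Big)+O(L^2).
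$$
\end{enumerate}
\end{theorem}

Now let $\Xi\subset\Sigma$ be a minimal subshift with a unique invariant probability measure $\nu$. By (ii), $(\omega_s)_{s\in\Xi}$ is the only continuous covariant family of ground states over $\Xi$. Moreover, for $s\in\Xi$, \emph{every} ground state of $H_s$ has the density per site
\begin{equation}\label{Eq:Density}
\varrho=14+2\Phi(\nu),\qquad \Phi(\nu)=\sum_{k\geq1}10^{-k}\int s_0s_k\,d\nu .
\end{equation}
Since $\Uu$ is open, the density stays at this value over an interval of chemical potentials. On the other hand, the one-fermion labels per site form the group generated by the frequencies of the words of $\Xi$ (see section~\ref{Sec:One}).

\begin{theorem}\label{Th:2} Let $h\in\Uu$.
\begin{enumerate}
\item[{\rm (a)}] If $\Xi$ is the Sturmian subshift of a quadratic irrational slope $\alpha\in(0,\frac12)$, then the one-fermion labels form the group $\ZM+\alpha\ZM$, while $\varrho$ is transcendental. This includes the Fibonacci case $\alpha=(3-\sqrt5)/2$.
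\item[{\rm (b)}] Every real number in $(14,14+\frac29)$ is the density $\varrho$ for some minimal, uniquely ergodic $\Xi$ whose one-fermion labels are all rational.
\end{enumerate}
\end{theorem}

Several remarks will put these statements in context and identify the ideas we borrow.

\begin{remark}{\rm The algebras $C^*_r(\Gg_N)$ are Morita equivalent to $C^*_r(\Gg_1)$ \cite[Sec.~6.6]{MP}. The induced traces therefore produce no new values on their $K_0$-groups, nor on those of their bi-equivariant subalgebras. By Theorem~\ref{Th:2}, the density of a stable gapped phase need not even be algebraic over the field generated by all these values.
}$\Diamond$
\end{remark}

\begin{remark}{\rm The mechanism is as follows. Each layer carries a liquid of quanta, and a local constraint forces their mean numbers per site to satisfy $10\bar n_{j-1}-\bar n_j=s_j$. The only bounded solution is the decimal fraction $\bar n_j=0.s_{j+1}s_{j+2}\ldots$ The quanta are fermion pairs if $s_j=1$ and are neutral otherwise, which explains \eqref{Eq:Density}. Local rules that multiply densities from one row to the next go back to Kari's tilings \cite{Kari}. Such a rule alone does not give a gapped state that is continuous in the pattern. We obtain one from a planar gauge theory whose gauge group is the $10$-adic solenoid, with the group elements written out in decimals along the third axis.
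}$\Diamond$
\end{remark}

\begin{remark}{\rm The closest physical precedents are the multilayer quantum Hall fluids of \cite{QJM} and the infinite-component Chern--Simons theories of Ma et al.\ \cite{Ma}. There, the inverse of an infinite integer band matrix produces irrational layer charges and statistics, and this guided our construction. Gauss laws with exponential weights also appear in \cite{DCY}. The projections $p_e$ used below are of the type introduced by Rieffel \cite{Rie}.
}$\Diamond$
\end{remark}

\begin{remark}{\rm The stability argument follows the strategy of Bravyi--Hastings--Michalakis \cite{BHM} and Michalakis--Zwolak \cite{MZ}, carried out in the GNS representation as in \cite{NSY3}. Those theorems require an unperturbed Hamiltonian of finite range. Ours has exponential tails, so we give a proof. The transcendence argument uses the method of \cite{CZ,LOW}.
}$\Diamond$
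\end{remark}

Section~\ref{Sec:Back} collects background material. Section~\ref{Sec:Model} constructs a solvable element $h^0\in\Ii$, and section~\ref{Sec:GS} determines its ground state. Section~\ref{Sec:Stab} proves Theorem~\ref{Th:1}, with $\Uu$ a ball around $h^0$. Section~\ref{Sec:Special} proves Theorem~\ref{Th:2}, and section~\ref{Sec:Disc} lists some questions that our results do not answer.

\section{Gap Labels and Locality}\label{Sec:Back}

This section records the standard facts that we need about the one-fermion algebra and about many-body dynamics. Throughout, $C$ denotes a constant whose value may change. In sections~\ref{Sec:Model}--\ref{Sec:Stab}, it never depends on $s$.

\subsection{Background: One-fermion gap labels}\label{Sec:One}

For $s$ in a minimal subshift $\Xi$, the transversal of $\Ll_s$ consists of $28$ copies of $\Xi$, and the translations in $\ZM^2$ act trivially on it. Hence
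$$
C^*_r(\Gg_1)\simeq M_{28}(\mathbb C)\otimes C(\mathbb T^2)\otimes\big(C(\Xi)\rtimes\ZM\big).
$$
The trace of a continuous family of projections over $\mathbb T^2$ is constant. The range of the trace per site on $K_0$ is therefore that of $C(\Xi)\rtimes\ZM$, which is $\nu\big(C(\Xi,\ZM)\big)$ \cite{Bel}. This is the group generated by the word frequencies. For a Sturmian subshift of slope $\alpha$, it equals $\ZM+\alpha\ZM$.

\subsection{Background: Propagation estimates}

For $A\in\Aa$, let
$$
\|A\|_{x,p}=\|A\|+\sup_{r\geq 0}\,(1+r)^p\dist\big(A,\Aa(\Lambda_r(x))\big).
$$
We call $A$ almost local if these norms are finite for all $p$. The following are standard consequences of the Lieb--Robinson bounds \cite{BMNS,NSY2}; see \cite{NSY1} for fermions.

\begin{proposition}\label{Pro:LR}
Let $k_x(t)$ be even, self-adjoint and continuous in $t$, with $\|k_x(t)\|_{x,p}\leq M_p$ for all $x,t,p$.
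\begin{enumerate}
\item[{\rm 1)}] There is a unique evolution by automorphisms $\tau_t$, with $\tau_0={\rm id}$ and $\partial_t\tau_t(A)=\tau_t\big(\imath\sum_x[k_x(t),A]\big)$ for almost local $A$. For each $p$ there are $p'$ and $C$, depending only on $p$ and the sequence $(M_q)$, such that $\|\tau_t(A)\|_{x,p}\leq C\|A\|_{x,p'}$ for $|t|\leq1$.
\item[{\rm 2)}] If a sequence of such families obeys common bounds and converges for each $x$ and $t$ to such a family, then the evolutions converge pointwise in norm.
\item[{\rm 3)}] If also $\dist\big(k_x(t),\Aa(\Lambda_r(x))\big)\leq Me^{-r}$, then $\|\tau_t(A)\|_{x,p}\leq C(1+|t|)^{p'}\|A\|_{x,p'}$ for all $t$, where $C$ may now depend on $M$ as well.
\end{enumerate}
\end{proposition}

\section{Interacting Fermions: A Solvable Model}\label{Sec:Model}

We first construct commuting operators on an auxiliary system with three unbounded integers per site. Their low-energy states use only finitely many values of these integers, which allows us to compress the system to the fermions. The sequence $s$ is fixed.

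\subsection{The auxiliary system}

An \emph{edge} $e=(x,i)$, $i\in\{1,2\}$, joins $x$ to $x+\ee_i$ inside a layer. We write $e\in\Lambda$ if $x\in\Lambda$. For functions $k$ on sites and $m$ on edges, put
$$
(\nabla k)^i_x=k_{x+\ee_i}-k_x,\qquad (\curl m)_x=m^1_x+m^2_{x+\ee_1}-m^1_{x+\ee_2}-m^2_x .
$$
Let $\Cc$ be the group of finitely supported pairs $c=(d,n)$, where $d$ is an integer function on edges and $n$ is an integer function on sites. We call $(d^1_x,d^2_x,n_x)\in\ZM^3$ the \emph{symbol} of $c$ at $x$. For $x=(v,j)$, define the real numbers
\begin{equation*}
\theta^i_x=\sum_{l\geq1}10^{-l}d^i_{x+l\ee_3},\qquad \beta_x=\sum_{l\geq1}10^{-l}s_{j+l},\qquad f_x=n_x+(\curl\theta)_x-\beta_x .
\end{equation*}
Functions of $c$, such as $\theta_e$ and $f_x$, act by multiplication on $\ell^2(\Cc)$. We have $\sum_e|\theta_e(c)|<\infty$, $0\leq\beta_x\leq\frac19$, and
\begin{align}
10\,\theta^i_{x-\ee_3}-\theta^i_x&=d^i_x,\label{Eq:Digit}\\
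10f_{x-\ee_3}-f_x&=10\,n_{x-\ee_3}-n_x+(\curl d)_x-s_j\in\ZM.\label{Eq:Defect}
\end{align}

For finitely supported integer functions $m$ on edges and $k$ on sites, define elements of $\Cc$ by
$$
\sU m=\big(10\,m_{\,\cdot\,-\ee_3}-m,\ -\curl m\big),\qquad \sS k=(\nabla k,\,0).
$$
Adding $\sU m$ changes $\theta$ by $m$, and adding $\sS k$ changes $\theta$ by a gradient. Neither changes $f$. By a \emph{coset} we mean a coset of the image of $\sU$. A representative $c$ identifies the $\ell^2$-space of its coset with the infinite tensor product $\bigotimes_e\ell^2(\ZM)$ based at $\delta_0$, through $|c+\sU m\rangle\leftrightarrow\bigotimes_e\delta_{m_e}$. We call this the \emph{frame} of $c$.

Fix a smooth $w\geq0$, supported in $[-1,1]$, with $\sum_{m\in\ZM}w(t+m)^2=1$. Then $\xi(t)=(w(t+m))_m$ is a real unit vector of $\ell^2(\ZM)$, and $\xi(0)=\delta_0$. Let $R(t',t)$ be the unitary propagator of the bounded skew-adjoint generator $|\dot\xi(t)\rangle\langle\xi(t)|-|\xi(t)\rangle\langle\dot\xi(t)|$. It is Lipschitz in both arguments, and
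\begin{equation}\label{Eq:R}
R(t,t)=1,\qquad R(t'',t')R(t',t)=R(t'',t),\qquad R(t',t)\xi(t)=\xi(t').
\end{equation}

\begin{definition}
The projection $p_e$ preserves each coset and, in the frame of $c$, projects the factor $e$ onto $\xi(\theta_e(c))$. The unitary $T_y$, $y\in\ZM^3$, maps the coset of $c$ to that of $c'=c+\sS\delta_y$ and, in the frames of $c$ and $c'$, equals $\bigotimes_eR\big(\theta_e(c'),\theta_e(c)\big)$.
\end{definition}

The product converges in norm, because $\sum_e|\theta_e(\sS\delta_y)|<\infty$. The definitions do not depend on the representative, because replacing $t$ by $t+1$ only shifts the index of $\xi(t)$.

\begin{lemma}\label{Le:Comm} The following statements hold.
\begin{enumerate}
\item[{\rm 1)}] All the operators $f_x$, $p_e$, $T_y$ commute.
\item[{\rm 2)}] $T_{y+\ee_3}^{10}=T_y$ on the common range of the $p_e$ for the four edges ending at $y$.
\item[{\rm 3)}] If $p_e$ or $T_y$ has a non-zero matrix element between $c$ and $c'$, then $c$ and $c'$ have the same sum of $n$ over each layer, and all entries of $c-c'$ are at most $23$ in modulus.
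\end{enumerate}
\end{lemma}

\proof The first statement follows from \eqref{Eq:R} and the invariance of $f$. For the second, note that $10\,\sS\delta_{y+\ee_3}-\sS\delta_y=\sU\nabla\delta_y$. Hence $T_{y+\ee_3}^{10}T_y^{-1}$ preserves each coset and acts only on the four stated edges. On each of them it sends $\xi(\theta_e)$ in the frame of $c$ to $\xi(\theta_e\pm1)$ in the frame of $c+\sU\nabla\delta_y$, and this is the same vector.

For the third, $\sU m$ and $\sS k$ preserve the layer sums. If $|t'-t|\leq\frac1{10}$, then $R(t',t)$ acts trivially outside the indices with $|t+m|\leq\frac{11}{10}$. Thus every factor changes its index by at most $2$, and the same is true for $p_e$. So $d$ changes by at most $1+2\cdot11$ and $n$ by at most $8$.\qed

\vspace{0.2cm}

The local terms of the auxiliary Hamiltonian are the positive operators
\begin{equation*}
\tilde h_x=\min(f_x^2,1)+(1-p_{(x,1)})+(1-p_{(x,2)})+(2-T_x-T_x^*).
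\end{equation*}

\subsection{Compression to the fermions}

Let $B$ be the set of symbols with $|d^1|,|d^2|\leq10$ and $|n|\leq5$. For $t\in\{0,1\}$, choose an injective map $J_t$ from $B$ to the subsets of the $28$ points of a site, with
\begin{equation}\label{Eq:Code}
|J_t(d^1,d^2,n)|=14+2tn .
\end{equation}
This is possible because $\binom{28}{4}>|B|$. Extend $J_t$ to a bijection from $B^+$ onto all subsets, where $B^+$ consists of $B$ and the extra symbols $(100\,l,0,0)$, $1\leq l\leq2^{28}-|B|$.

Let $\Kk\subset\ell^2(\Cc)$ be spanned by the configurations with all symbols in $B^+$, and let $\Pi$ be the projection onto $\Kk$. We read a symbol at level $j$ as a set of occupied points, by means of $J_{s_j}$. This identifies $\Kk$ with the occupation number representation of $\Aa$ built on the pattern corresponding to $c=0$. The representation is faithful, since $\Aa$ is simple. The elements of $\Aa(\Lambda)$ that preserve the parity of every site act as ordinary operators on the symbols in $\Lambda$, with no fermionic signs.

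\begin{proposition}\label{Pro:H0}
The operators $h^0_x=\Pi\tilde h_x|_\Kk$ are the local terms of an element $h^0\in\Ii$. This element is a limit in $\Ii$ of elements of finite range.
\end{proposition}

\proof The construction is covariant, so we take $x=0$. Let $r\geq1$. In $T_0$, replace by the identity all factors $R$ at levels below $-r$. This costs $O(10^{-r})$ in norm. The resulting version of $\tilde h_0$ does not change the symbols outside $\Lambda_r$. It depends on them only through $\theta_e$, for a bounded number of edges at each level $j\in[-r,0]$. On $\Kk$ the symbols are bounded, so those outside $\Lambda_r$ contribute $O(10^{j-r})$ to $\theta_e$. Since $R$, $\xi$ and $\min(f^2,1)$ are Lipschitz, omitting these contributions and truncating $\beta_0$ after $r$ terms costs another $O(10^{-r})$.

After compression, we obtain a self-adjoint operator that acts on $\Lambda_r$ and depends only on $s_{-r},\ldots,s_r$. The proof of Lemma~\ref{Le:Comm}.3 applies to it. In particular, it can neither create nor alter an extra symbol, and so it preserves the parity of every site. It also preserves the layer sums of $n$, hence the number of fermions, by \eqref{Eq:Code}. It is therefore a gauge invariant element of $\Aa(\Lambda_r)$ within $C10^{-r}$ of $h^0_0$. Both statements follow, because $e<10$.\qed

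\section{Interacting Fermions: The Ground State}\label{Sec:GS}

The main step of this section shows that all low-energy vectors of the auxiliary system look alike locally. From it we derive the ground state of $h^0$, its gap and its density, as well as the operator inequality that controls perturbations.

\subsection{Local indistinguishability}

Let $Q_x$ be the product of $p_{(x,1)}p_{(x,2)}$ with the spectral projections for $|f_x|\leq\frac1{20}$ and for $T_x\in\exp\big(2\pi\imath[-\frac1{20},\frac1{20}]\big)$. These projections commute. With $P_r=\prod_{x\in\Lambda_r}Q_x$, we have
\begin{equation}\label{Eq:LocalGap}
1-Q_x\leq400\,\tilde h_x,\qquad 1-P_r\leq400\sum_{x\in\Lambda_r}\tilde h_x .
\end{equation}
On the range of $p_e$ we have $|\theta_e|<1$. By \eqref{Eq:Digit} and the definition of $f$, the vectors in the range of $P_r$ have all their symbols in $B$ on $\Lambda_{r-1}$.

Write $T_y=e^{2\pi\imath\vartheta_y}$ with $|\vartheta_y|\leq\frac1{20}$ on the range of $P_r$. There, by \eqref{Eq:Defect} and Lemma~\ref{Le:Comm}.2, the quantities $10f_{x-\ee_3}-f_x$ and $10\vartheta_{y+\ee_3}-\vartheta_y$ are integers of modulus less than one, so they vanish. Consequently, on the range of $P_r$,
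\begin{equation}\label{Eq:Small}
|f_{(v,j)}|\leq10^{\,j-r},\qquad|\vartheta_{(v,j)}|\leq10^{-j-r},\qquad (v,j)\in\Lambda_{r-1}.
\end{equation}

\begin{proposition}\label{Pro:LTQO}
Let $\ell\geq1$, $r\geq\ell^4$ and $P=P_{2r}$. Let $Y$ be an operator on $\ell^2(B^{\Lambda_\ell})$, extended by zero to the other symbols on $\Lambda_\ell$ and acting trivially outside $\Lambda_\ell$. Then there is a number $y$ with $\|PYP-yP\|\leq Ce^{-r}\|Y\|$.
\end{proposition}

\proof We may assume that $r$ is large. There are at most $e^{C\ell^3}\leq e^{Cr^{3/4}}$ matrix units. It therefore suffices to treat one matrix unit with an error $Cr^C10^{\,\ell-r}$, and we denote equality up to such an error by $\approx$. A matrix unit has the form $Y=L_z\chi$. Here $\chi$ is the indicator function of a prescribed pattern of symbols on $\Lambda_\ell$, and $L_z|c\rangle=|c+z\rangle$, with $z=(d,n)$ supported in $\Lambda_\ell$ and bounded by $20$.

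\emph{Step 1: Decomposition of $z$.} If $PYP\neq0$, then $z$ does not change the integers \eqref{Eq:Defect}. That is,
$$
10\,n_{x-\ee_3}-n_x+(\curl d)_x=0\quad\mbox{for all }x.
$$
Summing over layers shows that each layer sum of $n$ is ten times the preceding one. As $n$ has finite support, these sums vanish. By joining plaquettes along dual paths, we can write $n=-\curl m$, with $m$ an integer function supported in $\Lambda_\ell$ and $|m|\leq C\ell^2$. Then $z-\sU m=(d',0)$ with $\curl d'=0$. Hence
$$
z=\sU m+\sS k,
$$
with $k$ supported in $\Lambda_{\ell+1}$ and $|k|\leq C\ell^3$. By \eqref{Eq:Small}, the unitary $T^k=\prod_yT_y^{k_y}$ satisfies $PT^k\approx P$.

\emph{Step 2: Reduction to a function.} Put $\zeta=\theta(z)$. It vanishes at levels $j\geq\ell$ and outside the columns through $\Lambda_\ell$, and $|\zeta_e|\leq C10^{\,j+\ell}$ at level $j$. Define
\begin{equation}\label{Eq:F}
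F(c)=\sum_{m'}\chi(c+\sU m')\prod_{e\in\Lambda_{r-1}}w\big(\theta_e(c)+m'_e\big)\,w\big(\theta_e(c)+\zeta_e+m'_e\big),
\end{equation}
where $m'$ runs over the integer functions on the edges in $\Lambda_{r-1}$. This is a matrix element of a projection between two product unit vectors, so $|F|\leq1$. Since $\chi(c+\sU m')$ depends on $m'_e$ only for $e\in\Lambda_{\ell+1}$ of level at most $\ell$, the function $F$ is constant on cosets.

Let $p=\prod_{e\in\Lambda_{2r}}p_e$, and use the frames of $c$ and $c+z$, in which $L_z$ is the identity. On the edges in $\Lambda_{2r}$, the operator $T^kp$ sends $\bigotimes\xi(\theta_e)$ to $\bigotimes\xi(\theta_e+\zeta_e)$. On the other edges it acts by $\bigotimes R(\theta_e+\zeta_e,\theta_e)\approx1$. The operator $pL_z\chi p$ acts in the same way on the edges in $\Lambda_{2r}$ and trivially on the others, up to the scalar factor
$$
F(c)\prod_{e\in\Lambda_{2r}\setminus\Lambda_{r-1}}\big\langle\xi(\theta_e+\zeta_e),\xi(\theta_e)\big\rangle\ \approx\ F(c).
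$$
These estimates are uniform in the coset. Therefore $pYp\approx T^kFp$, and $PYP\approx PFP$.

\emph{Step 3: Continuity of $F$.} Let $\Cc_0$ be the set of $c$ with $|f_x(c)|\leq\frac1{20}$ on $\Lambda_{2r}$. Suppose that $c,c'\in\Cc_0$ and that
$$
\dist\big(\theta_e(c)-\theta_e(c'),\ZM\big)\leq\eta<\tfrac1{20}
$$
for all $e\in\Lambda_{r-1}$ of level at most $\ell$. We claim that $|F(c)-F(c')|\leq Cr^3\eta$. Moving $c'$ within its coset, we may assume $|\theta_e(c)-\theta_e(c')|\leq\eta$ for these edges. By \eqref{Eq:Digit} and the definition of $f$, the symbols of $c$ and $c'$ on $\Lambda_\ell$ then differ by less than one, so they agree. Thus $\chi(c+\sU m')=\chi(c'+\sU m')$ for all $m'$. The edges above level $\ell$ contribute the factor $1$ to \eqref{Eq:F}. The product vectors formed from the remaining edges move by at most $Cr^3\eta$, which proves the claim.

\emph{Step 4: Averaging.} Let $\bar F(c)$ be the average of $F(c+\sS k')$ over all $k'$ with values in $\{0,\ldots,9\}$, supported on the sites of $\Lambda_r$ above level $-r$. Since $T^{-k'}FT^{k'}=F(\,\cdot+\sS k')$, Eq.~\eqref{Eq:Small} gives $PFP\approx P\bar FP$. It remains to show that $\bar F(c)\approx\bar F(c')$ for all $c,c'\in\Cc_0$.

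Let $\theta^-$ be the restriction of $\theta$ to the level $-r$, taken modulo $1$. By \eqref{Eq:Digit}, $\theta$ equals $10^{\,j+r}\theta^-$ modulo $1$ at each level $j\geq-r$. Adding $\sS k'$ adds $\nabla\phi$ to $\theta^-$, where $\phi_v=\sum_{l=1}^{2r}10^{-l}k'_{(v,l-r)}$. As $k'$ varies, $\phi$ runs exactly once through the finite group $\mathcal D$ of functions from the square $\{|v|\leq r\}$ to $10^{-2r}\ZM/\ZM$.

On $\Cc_0$ we have $|f|\leq10^{-3r}$ at level $-r$, as in \eqref{Eq:Small}. So the curl of $\theta^-(c)-\theta^-(c')$ is $O(10^{-3r})$ modulo $1$ on the square. Integrate this difference along a spanning tree of the square, and round the result to an element $\phi_0\in\mathcal D$. Then
$$
\theta^-(c)-\theta^-(c')=\nabla\phi_0+O(10^{-2r})\pmod 1
$$
on all edges of the square. We pair the term $\phi$ of $\bar F(c)$ with the term $\phi+\phi_0$ of $\bar F(c')$. Step~3 applies to each pair with $\eta=C10^{\,\ell-r}$, and the statement follows.\qed

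\subsection{The ground state and its density}

Let $\Theta$ be the projection of $\ell^2(\Cc)$ onto the configurations with symbols in $B$ on $\Lambda_\ell$. For $A\in\Aa(\Lambda_\ell)$, the compression $\Theta A\Theta$ preserves the parity of every site. It thus defines an operator $\hat A$ on $\ell^2(\Cc)$ of the kind considered in Proposition~\ref{Pro:LTQO}, and $\hat A$ commutes with $\Pi$. We write $H^0_\Lambda=\sum_{x\in\Lambda}h^0_x$.

\begin{proposition}\label{Pro:GS}
There is exactly one state $\omega^0_s$ that vanishes on all $h^0_x$. It is pure, gauge invariant, covariant and continuous in $s$. It is a ground state of $H^0_s$ with gap $1/400$, and
\begin{equation}\label{Eq:N0}
\omega^0_s(N_x)=14+2s_j\beta_x,\qquad x=(v,j).
\end{equation}
Furthermore, for $A\in\Aa(\Lambda_\ell)$, $r\geq\ell^4$ and every state $\varphi$,
\begin{gather}
\|P_{2r}\hat AP_{2r}-\omega^0_s(A)P_{2r}\|\leq Ce^{-r}\|A\|,\label{Eq:LTQO}\\
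|\varphi(A)-\omega^0_s(A)|\leq C\|A\|\big(e^{-r}+\varphi(H^0_{\Lambda_{2r}})^{1/2}\big).\label{Eq:States}
\end{gather}
\end{proposition}

\proof We begin with existence. The unit vector $\Omega_c=\bigotimes_e\xi(\theta_e(c))$ depends only on the coset of $c$. It is fixed by all $p_e$, and $T_y\Omega_c=\Omega_{c+\sS\delta_y}$. If $|f_x(c)|\leq1$ for all $x$, then all its symbols lie in $B$, so $\Omega_c\in\Kk$.

Given $L$, let $d^1=0$, let $d^2_{(v,j)}=v_1s_j$ on $\Lambda_L$ and $d^2=0$ elsewhere, and let $n_x$ be an integer nearest to $-(\curl\theta)_x$. This defines $c\in\Cc$ with $|f|\leq1$, and $f_x(c)\to0$ as $L\to\infty$ for each $x$. The $T_y$ generate an abelian, hence amenable, group that permutes the orthonormal set $\{\Omega_{c+\sS k}\}$. The span of this set therefore contains almost invariant unit vectors. We obtain unit vectors $\psi_L\in\Kk$ with $\langle\psi_L,h^0_x\psi_L\rangle\to0$ for all $x$. Let $\omega^0_s$ be a weak$^*$ limit of the corresponding states, along a subsequence.

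Let $P=P_{2r}$, and let $y$ be the number supplied by Proposition~\ref{Pro:LTQO} for $\hat A$. Since $P\leq\Theta$, every unit vector $\psi\in\Kk$ satisfies
$$
PA\psi=P\hat AP\psi+P\hat A(1-P)\psi+PA(1-\Theta)\psi .
$$
Together with \eqref{Eq:LocalGap}, this gives
\begin{equation}\label{Eq:Vector}
\|PA\psi-y\psi\|\leq C\|A\|\big(e^{-r}+\langle\psi,H^0_{\Lambda_{2r}}\psi\rangle^{1/2}\big).
\end{equation}
The same bound follows for $|\langle\psi,A\psi\rangle-y|$. It extends to all states, because the square root is concave and the convex combinations of vector states of a faithful representation are weak$^*$ dense. Applied to $\omega^0_s$, it shows that $|y-\omega^0_s(A)|\leq Ce^{-r}\|A\|$. This proves \eqref{Eq:LTQO} and \eqref{Eq:States}, and the latter implies uniqueness. Gauge invariance, covariance and continuity follow from uniqueness. So does purity, since the states vanishing on all $h_x^0\geq0$ form a face.

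For the gap, we use \eqref{Eq:LocalGap} and then \eqref{Eq:Vector}:
\begin{align*}
400\,\omega^0_s(A^*[H^0_s,A])&=400\sum_x\omega^0_s(A^*h^0_xA)\ \geq\ \limsup_L\|(1-P)A\psi_L\|^2\\
&\geq\omega^0_s(A^*A)-|\omega^0_s(A)|^2-Ce^{-r}\|A\|^2 ,
\end{align*}
and we let $r\to\infty$.

Lastly, the restrictions of $n_x$, $\theta_e$ and $f_x$ to $\Kk$ belong to $\Aa$. We have $\omega^0_s(f_x)=0$, and $\omega^0_s((\curl\theta)_x)=0$ by invariance under $\ZM^2$. Hence $\omega^0_s(n_x)=\beta_x$. The extra symbols have probability zero, so \eqref{Eq:N0} follows from \eqref{Eq:Code}.\qed

\subsection{A relative bound}

\begin{proposition}\label{Pro:Rel}
If $W=W^*\in\Aa$ and $\omega^0_s(W^2)=0$, then, for every $x$,
$$
\pm W\leq C\|W\|_{x,28}\sum_y(1+|x-y|)^{-5}\,h^0_y .
$$
\end{proposition}

\proof By covariance and scaling, we take $x=0$ and $\|W\|_{0,28}=1$. We extend $W$ by zero from $\Kk$ to $\ell^2(\Cc)$. For $r\geq1$, let $\ell=\lfloor r^{1/4}\rfloor$ and choose $A\in\Aa(\Lambda_\ell)$ with $\|W-A\|\leq\ell^{-28}$. Then $\omega^0_s(A^*A)\leq\ell^{-56}$. The operator $\widehat{A^*A}$ is positive and commutes with $\Pi$. For a unit vector $\psi$ in the range of $P_{2r}$, Eq.~\eqref{Eq:LTQO} therefore gives
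$$
\|A\Pi\psi\|^2=\langle\Pi\psi,\widehat{A^*A}\,\Pi\psi\rangle\leq\langle\psi,\widehat{A^*A}\,\psi\rangle\leq\ell^{-56}+Ce^{-r}.
$$
It follows that $\|WP_r\|\leq C(1+r)^{-7}$ for all $r\geq0$.

Put $E_0=1-P_0$ and $E_r=P_{r-1}-P_r$. Then $W$ vanishes on the range of $1-\sum_rE_r$ and, since $W$ is self-adjoint, $\|E_rWE_{r'}\|\leq C(1+r)^{-7/2}(1+r')^{-7/2}$. By the Cauchy--Schwarz inequality, for $\psi\in\Kk$,
$$
|\langle\psi,W\psi\rangle|\leq C\Big(\sum_r(1+r)^{-7/2}\|E_r\psi\|\Big)^2\leq C\sum_r(1+r)^{-5}\|E_r\psi\|^2 .
$$
Now $E_r\leq\sum_{|y|=r}(1-Q_y)\leq400\sum_{|y|=r}\tilde h_y$. This proves the inequality on $\Kk$, hence in $\Aa$.\qed

\section{Stability in the Thermodynamic Limit}\label{Sec:Stab}

We now consider $h=h^0+\lambda b$, with $\|b\|_\Ii\leq1$ and $0\leq\lambda\leq1$. The spectral flow \cite{BMNS} converts the perturbation into terms to which Proposition~\ref{Pro:Rel} applies. In this section $\gamma=1/400$.

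\subsection{The spectral flow}

Choose a real even Schwartz function $g$ with $\int g=1$ and with Fourier transform supported in $(-\gamma/2,\gamma/2)$. The function $G(t)=1_{t>0}-\int_{-\infty}^tg$ decays faster than any power. For $\Gamma\subseteq\ZM^3$, let $\tau^\lambda_t$ be the dynamics of $H(\lambda)=H^0_s+\lambda\sum_{x\in\Gamma}b_x$, and put
$$
D_x(\lambda)=\int G(t)\,\tau_t^\lambda(b_x)\,dt,\qquad \bar b_x(\lambda)=\int g(t)\,\tau_t^\lambda(b_x)\,dt .
$$
These elements are self-adjoint and gauge invariant. An integration by parts gives
\begin{equation}\label{Eq:Parts}
b_x+\imath[H(\lambda),D_x(\lambda)]=\bar b_x(\lambda).
\end{equation}
Define automorphisms $\Psi_\lambda$, with $\Psi_0={\rm id}$, and elements $W_x$ by
$$
\partial_\lambda\Psi_\lambda(A)=\Psi_\lambda\Big(\imath\sum_{x\in\Gamma}[A,D_x(\lambda)]\Big),\qquad W_x=\int_0^\lambda\Psi_\mu\big(\bar b_x(\mu)\big)\,d\mu .
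$$
By Proposition~\ref{Pro:LR}, the norms $\|D_x\|_{x,p}$ and $\|\bar b_x\|_{x,p}$ are bounded for each $p$, and $\|W_x\|_{x,28}\leq C\lambda$. These bounds are uniform in $x,s,b,\lambda$ and $\Gamma$, and they do not assume that $H(\lambda)$ has a gap.

\begin{proposition}\label{Pro:Stab}
There is $\epsilon>0$, independent of $s$, $b$ and $\Gamma$, such that for $\lambda\leq\epsilon$ the state $\omega^0_s\circ\Psi_\lambda$ is a ground state of $H(\lambda)$ with gap $\gamma/2$, and
\begin{equation}\label{Eq:WBound}
W_x-\omega^0_s(W_x)\geq-\kappa\sum_y(1+|x-y|)^{-5}h^0_y ,
\end{equation}
where $\kappa$ is defined by $\kappa\sum_y(1+|y|)^{-5}=\frac14$.
\end{proposition}

\proof First let $\Gamma$ be finite. We work in the GNS representation of $\omega^0_s$, with cyclic vector $\Omega$ and GNS Hamiltonian $H^0$. The vectors $A\Omega$ with $A$ almost local are permuted by the dynamics, so they form a core. On this core, $H^0=\sum_yh^0_y$. The operator $H(\lambda)$ is a bounded perturbation of $H^0$. Let $[0,\lambda_*]$ be the largest interval in $[0,\epsilon]$ on which it has a simple lowest eigenvalue, separated by at least $\gamma/2$ from the rest of the spectrum.

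We have $\Psi_\lambda(A)=U^*AU$, where $\partial_\lambda U=\imath\sum_{x\in\Gamma}D_xU$ and $U(0)=1$. By \eqref{Eq:Parts}, each $D_x(\lambda)$ is bounded, and continuous in $\lambda$, on the domain of $H^0$ with the graph norm. The same is then true for $U$ and $U^*$. Differentiating and using \eqref{Eq:Parts}, we find
$$
K(\lambda):=U^*H(\lambda)U=H^0+\sum_{x\in\Gamma}W_x .
$$
For $\lambda\leq\lambda_*$, the choice of $g$ makes each $\bar b_x(\lambda)$ commute with the ground state projection of $H(\lambda)$. Hence $\partial_\lambda K$ commutes with the ground state projection of $K(\lambda)$. By first order perturbation theory, the latter is constant, so it is the projection onto $\Omega$. Therefore $\Omega$ is an eigenvector of each $\Psi_\mu(\bar b_x(\mu))$, and hence of each $W_x$.

Proposition~\ref{Pro:Rel} now applies to $W_x-\omega^0_s(W_x)$. It gives \eqref{Eq:WBound} once $\epsilon$ is below an absolute constant. Summing over $\Gamma$, we obtain
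$$
K(\lambda)-\sum_{x\in\Gamma}\omega^0_s(W_x)\ \geq\ \tfrac34H^0 ,
$$
and the left side annihilates $\Omega$. So the gap is at least $3\gamma/4$ on $[0,\lambda_*]$, and continuity of the spectrum forces $\lambda_*=\epsilon$.

For infinite $\Gamma$, we exhaust $\Gamma$ by finite sets. By Proposition~\ref{Pro:LR}.2 and dominated convergence, the elements $D_x$, $\bar b_x$, $\Psi_\lambda(A)$ and $W_x$ converge in norm. The inequalities \eqref{Eq:Gap} and \eqref{Eq:WBound} pass to the limit.\qed

\subsection{Proof of Theorem~\ref{Th:1}}

Let $\Uu$ be the open ball of radius $\epsilon$ around $h^0$. By Proposition~\ref{Pro:H0}, it contains elements of finite range. For $h=h^0+\lambda b\in\Uu$, we take $\Gamma=\ZM^3$ and set $\omega_s=\omega^0_s\circ\Psi_\lambda$. The automorphism $\Psi_\lambda$ commutes with the gauge transformations and is covariant. It is continuous in $s$ by Proposition~\ref{Pro:LR}.2. Thus (i) follows from Propositions~\ref{Pro:GS} and \ref{Pro:Stab}.

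Let $\Lambda=\Lambda_L$. The $D_x$ are gauge invariant and uniformly almost local, so $\|[N_\Lambda,D_x]\|$ decays faster than any power of the distance from $x$ to the boundary of $\Lambda$, uniformly in $L$. Hence $\|\Psi_\lambda(N_\Lambda)-N_\Lambda\|=O(L^2)$, and (iii) follows from \eqref{Eq:N0}.

For (ii), let $\varphi$ be a ground state of $H_s$ and put $H_\Lambda=\sum_{x\in\Lambda}h_x$. Since $\Aa(\Lambda)$ is a matrix algebra, there are $K_i\in\Aa(\Lambda)$ with $\sum_iK_i^*AK_i=\omega_s(A)1$ for all $A\in\Aa(\Lambda)$. The map $A\mapsto\sum_iK_i^*AK_i$ is a contraction of $\Aa$ that fixes the even elements supported outside $\Lambda$. Therefore
\begin{equation}\label{Eq:Var}
0\leq\sum_i\varphi\big(K_i^*[H_s,K_i]\big)=\omega_s(H_\Lambda)-\varphi(H_\Lambda)+O(L^2).
\end{equation}
Next, almost locality gives $\sum_x[H_\Lambda,D_x]=\sum_{x\in\Lambda}[H(\lambda),D_x]+O(L^2)$ in norm. Differentiating in $\lambda$ and using \eqref{Eq:Parts}, we obtain
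$$
\Psi_\lambda(H_\Lambda)=H^0_\Lambda+\sum_{x\in\Lambda}W_x+O(L^2).
$$
Let $\varphi'=\varphi\circ\Psi_\lambda^{-1}$. By \eqref{Eq:WBound},
$$
\varphi(H_\Lambda)-\omega_s(H_\Lambda)\geq\tfrac34\varphi'(H^0_\Lambda)-O(L^2).
$$
Together with \eqref{Eq:Var}, this shows that $\varphi'(H^0_\Lambda)=O(L^2)$. Finally, $\Psi_\lambda(\mathfrak t_xA)$ is approximated by elements of $\Aa(\Lambda_\ell(x))$, uniformly in $x$. We apply the translates of \eqref{Eq:States} to $\varphi'$ and these elements, and average over $x\in\Lambda_L$. Letting $L$, then $r$, then $\ell$ tend to infinity proves (ii).\qed

\section{Analysis of Special Patterns}\label{Sec:Special}

In view of \eqref{Eq:Density} and section~\ref{Sec:One}, Theorem~\ref{Th:2} reduces to two statements about the functional $\Phi$. They are proved in this section.

\subsection{Sturmian patterns}

Write $\|t\|=\dist(t,\ZM)$ and $g_a(t)=\max(a-\|t\|,0)$ for $0<a\leq\frac12$. The Sturmian subshift of slope $\alpha<\frac12$ codes the visits of the rotation by $\alpha$ to an arc of length $\alpha$. Hence
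$$
\Phi=\sum_{k\geq1}10^{-k}a_k,\qquad a_k=g_\alpha(k\alpha).
$$
We use the Subspace Theorem of Schmidt and Schlickewei in the following form.

\begin{theorem}[{\cite[Sec.~7.2]{BG}}]\label{Th:Sub}
Let $\mathbb K$ be a number field, $S$ a finite set of places containing the archimedean ones, and $\delta>0$. For $\mathfrak p\in S$, let $L_{\mathfrak p,1},\ldots,L_{\mathfrak p,n}$ be independent linear forms in $n$ variables with algebraic coefficients in $\mathbb K_{\mathfrak p}$. Then the non-zero vectors $X$ of $S$-integers with $\prod_{\mathfrak p\in S}\prod_i|L_{\mathfrak p,i}(X)|_{\mathfrak p}<{\rm Ht}(X)^{-\delta}$ lie in finitely many proper subspaces of $\mathbb K^n$. Here ${\rm Ht}$ is the height and the absolute values obey the product formula.
\end{theorem}

\begin{proposition}
If $\alpha\in(0,\frac12)$ is a quadratic irrational, then $\Phi$ is transcendental.
\end{proposition}

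\proof Let $q\to\infty$ through the denominators of the convergents of $\alpha$. Put $\eta=\|q\alpha\|<1/q$ and $\eta_k=g_\eta(k\alpha)$. Let $\Delta_a$ be the symmetric second difference with step $a$. Since $\max(a-|t|,0)=\frac12\Delta_a|t|$, we have $\Delta_\eta g_\alpha=\Delta_\alpha g_\eta$, that is,
$$
a_{k+q}-2a_k+a_{k-q}=\eta_{k+1}-2\eta_k+\eta_{k-1}.
$$
Let $k_1<k_2<\cdots$ be the positive integers with $\|k\alpha\|<\eta$. We have $k_1>q$. Multiplying the identity by $10^{q-k}$ and summing over $k\geq1$ gives
\begin{equation}\label{Eq:Approx}
(10^q-1)^2\,\Phi=Z+\sum_{i\geq1}y_i,\qquad y_i=81\,\eta_{k_i}10^{\,q-k_i-1}>0,
\end{equation}
where
$$
Z=\sum_{k=1}^q\big(a_k10^{2q-k}-a_{k-q}10^{q-k}\big)+10^{q-1}\eta
$$
belongs to $\ZM+\alpha\ZM$, with coefficients $O(q\,10^{2q})$.

As $\alpha$ is quadratic, $\|m\alpha\|\geq c/m$ for some $c>0$ and all $m\geq1$. Hence $\eta\geq c/q$ and $k_{i+1}-k_i\geq cq/2$. Fix $M$ such that $k_{M+1}\geq5q$ for all $q$. By Dirichlet's theorem there is $1\leq m=O(q)$ with $\|m\alpha\|<\eta/M$, so $k_M\leq Mm=O(q)$. For $i\leq M$, the positive number $\eta_{k_i}$ thus belongs to $\ZM+\alpha\ZM$ with coefficients $O(q)$, and so $1/\eta_{k_i}=O(q)$. Put $y_*=\sum_{i>M}y_i=O(10^{\,q-k_{M+1}})$. Then, in the list of positive numbers
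\begin{equation}\label{Eq:Scales}
10^{2q},\quad10^q,\quad1,\quad y_1,\ \ldots,\ y_M,\quad y_* ,
\end{equation}
the ratio of each term to its predecessor tends to zero.

Suppose that $\Phi$ is algebraic. Let $\mathbb K=\QM(\alpha)$, and let $S$ consist of the two real places, the places above $2$ and $5$, and those at which $\alpha$ is not integral. We use the ordinary absolute values at the real places. The vector
$$
X=(10^{2q},\,10^q,\,1,\,y_1,\ldots,y_M,\,Z)
$$
consists of $S$-integers and has height at most $10^{Cq}$. We take the coordinates as linear forms, with one exception. At the given real embedding, the last coordinate is replaced by
$$
\Phi\,(X_1-2X_2+X_3)-X_4-\cdots-X_{M+4},
$$
whose value at $X$ is $y_*$, by \eqref{Eq:Approx}. Powers of $10$ drop out of the product over $S$. This product is therefore at most $Cq^C10^{2q}y_*\leq10^{-q}$ for large $q$.

By Theorem~\ref{Th:Sub}, one non-zero linear form vanishes on $X$ for infinitely many $q$. The list \eqref{Eq:Scales} is the image of $X$ under a fixed invertible real matrix. So its terms satisfy one non-trivial linear relation for infinitely many $q$. This is impossible, because the first term with a non-zero coefficient dominates the others.\qed

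\subsection{Patterns with rational frequencies}

\begin{proposition}
For every $t\in(0,\frac19)$, there is a minimal, uniquely ergodic subshift with rational word frequencies and $\Phi(\nu)=t$.
\end{proposition}

\proof For a finite word $u$, let $\nu_u$ be the invariant measure on the orbit of $\cdots uuu\cdots$, and put $E(u)=|u|(\Phi(\nu_u)-t)$. We construct words $u_n,u'_n$ of equal length with $E(u_n)<0<E(u'_n)$, starting from the letters $u_0=0$ and $u_0'=1$.

Suppose that $u=u_n$ and $u'=u'_n$ are given. Let $s$ be the periodic sequence with a copy of $u$ starting at $0$, and put $l(u)=\sum_{j<0}10^{j}s_j$ and $r(u)=\sum_{j\geq0}10^{-j}s_j$. Since $u\neq u'$,
$$
I=-\big(l(u)-l(u')\big)\big(r(u)-r(u')\big)\neq0 .
$$
Consider a word made of $k$ runs of $u$ alternating with $k$ runs of $u'$, starting with $u$, and containing $a$ copies of $u$ and $a'$ copies of $u'$ in total. When the runs are long, the pairs of letters straddling a junction from $u$ to $u'$ contribute $l(u)r(u')+o(1)$ to $E$, and similarly for the other junctions. Comparing with the two periodic sequences, we find that the value of $E$ on this word is
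$$
aE(u)+a'E(u')+kI+o(1),
$$
as the lengths of all runs tend to infinity with $k$ fixed.

Choose $k$ with $(k-1)|I|>|E(u)|+2$. For each large $a'$ there is an $a$ such that $aE(u)+a'E(u')$ lies between $-I$ and $-kI$, at distance at least $1$ from both. This $a$ tends to infinity with $a'$. For large $a'$, the function $E$ then has opposite signs on $u^a(u')^{a'}$ and on a word with the same $a,a'$ and $k$ pairs of long runs. We take these two words, suitably ordered, as $u_{n+1}$ and $u'_{n+1}$.

Let $\Xi$ be the set of sequences that are concatenations of $u_n$ and $u'_n$ for every $n$. Consider a word of length at most $|u_n|$. Both blocks of generation $n+1$ begin with $u_n$, so the number of occurrences of the word that start in such a block depends only on the type of the block. Both blocks of generation $n+2$ contain the same numbers of blocks of each type. Hence the number of occurrences starting in a block of generation $n+2$ is always the same. Every word thus has a uniform rational frequency, which is positive if the word occurs. So $\Xi$ is minimal and uniquely ergodic. Its measure $\nu$ is the weak$^*$ limit of both $\nu_{u_n}$ and $\nu_{u'_n}$, and the continuity of $\Phi$ gives $\Phi(\nu)=t$.\qed

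\section{Discussion and Outlook}\label{Sec:Disc}

\subsection{Labels in the thermodynamic limit}

The proof of Theorem~\ref{Th:1}(iii) shows that the density is unchanged by any evolution generated by gauge invariant, uniformly almost local terms. It is thus an invariant of the phase. On our patterns, a one-fermion label is a finite integer combination of word frequencies, whereas \eqref{Eq:Density} involves infinitely many of them. Any algebra whose $K$-theory is to label the gaps at positive density, such as a direct limit of the kind proposed in \cite[Sec.~8.2]{MP}, must account for these series. Our construction suggests that the candidate labels should include the numbers $\int b\,(K^{-1}b')\,d\nu$, where $b,b'\in C(\Xi,\ZM)$ and $K$ is an integer Laurent polynomial in the shift with no zeros on the unit circle. We do not have a description of all labels.

\subsection{Other classes of patterns and states}

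Independent copies of our model give gapped examples in every dimension $d>3$. The construction needs two directions for the gauge field and a third for its digits, so it does not apply to $d=2$. For periodic $s$ the number \eqref{Eq:Density} is rational, and our results do not decide whether a translation invariant gapped ground state in $d\geq3$ can have an irrational filling. Finally, we expect the states $\omega_s$ to be topologically ordered, like those of \cite{Ma}, and we make no claim about gap labelling for invertible states.

\end{document}
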